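\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{A Combinatorial Formula for Orthogonal Idempotents in Iwahori--Hecke Algebras, Uniform in the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Denton's decomposition of the identity in the $0$-Hecke algebra of $S_N$ to Iwahori--Hecke algebras of all finite Coxeter groups, with arbitrary parameters, over every commutative ring in which the Poincar\'e polynomial is a unit. This hypothesis is necessary. The idempotents are given by an explicit formula in terms of chains in Bruhat order, and they respect parabolic branching. After completion, the same formula applies to infinite Coxeter groups.
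\end{abstract}

\section{Introduction}

The Iwahori--Hecke algebra $H$ of a finite Coxeter group $W$ of rank $n$ is the group algebra at $q=1$ and the $0$-Hecke algebra at $q=0$. At both values the regular module splits into $2^n$ pieces whose dimensions count descent classes. This is due to Solomon \cite{Sol} for $\mathbb{Q}W$ and to Norton \cite{Nor} at $q=0$, where the pieces are the indecomposable projectives. Related decompositions for Hecke algebras and buildings appear in \cite{Bj,Mat,DDJO,DDJMO}.

For $W=S_N$ and $q=0$, Denton \cite[Theorem 4.7]{Den} found explicit primitive orthogonal idempotents, compatible with the branching from $S_{N-1}$ to $S_N$. They are high powers of certain palindromic products. Recursive constructions were then given for algebras of finite $\mathcal{J}$-trivial monoids \cite{DHST} and $\mathcal{R}$-trivial monoids \cite{BBBS,NRS}, which cover the $0$-Hecke algebra of every finite Coxeter group. All of these use a monoid structure that is lost when $q\ne0$. The seminormal idempotents, on the other hand, require $q$ to be invertible.

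We show that Denton's idempotents are the value at $q=0$ of a family defined for all $q$. Let $W(q)$ be the Poincar\'e polynomial. To each string $D$ of signs we attach an element
\[
X_D=\frac1{W(q)}\sum_{x,u\in W}c_D(x,u)\,q_x\,T_{ux^{-1}},
\]
where $c_D(x,u)$ is a signed count of Bruhat chains and $q_x=q^{\ell(x)}$ for equal parameters. If $D_1,\dots,D_n=D$ are the prefixes of $D$, our main result says that the products
\[
I_D=(X_{D_1}X_{D_2}\cdots X_{D_n})(X_{D_n}\cdots X_{D_2}X_{D_1})
\]
are orthogonal idempotents with sum $1$ and that they cut out Solomon's modules. No powers need to be taken. The Coxeter group, the numbering of its generators and the parameters are arbitrary, and only $W(q)$ is inverted. The $I_D$ are primitive over every local ring whose maximal ideal contains the parameters. In particular they decompose the permutation module on $G/B$, for a finite group of Lie type in characteristic $p$, into indecomposables over $\ZZ_{(p)}$. Over a field with $q\neq0$ they are usually not primitive, but no family defined over $\ZZ[q,W(q)^{-1}]$ can have more members.

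At $q=0$ the product collapses to the single factor $X_D$. This gives a direct rule for the coefficients of Denton's idempotents and a characterization of them, two things asked for in \cite[Section 6.2]{Den}. We also deduce \cite[Conjecture 6.1]{Den}.

The main tool is a linear map that turns sorting operators on $W$ into elements of $H$. It is a form of Maschke's averaging argument, suggested by the shelling of a building from a base chamber \cite{Bj}. A link between the $0$-Hecke algebra and M\"obius functions of Bruhat order was used earlier by Stembridge \cite{Ste}. Signed diagrams, their branching and the palindromic shape of the formula are taken from \cite{Den}.

Section~\ref{sec:bg} fixes notation. Section~\ref{sec:dem} constructs the elements $X_D$. Section~\ref{sec:bra} establishes their branching rule and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:zero} treats $q=0$. Section~\ref{sec:sharp} shows that the base ring is optimal and that one symmetry present at $q=0$ must be given up. Section~\ref{sec:quest} lists open questions.

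\section{Background and Notation}\label{sec:bg}

\paragraph{Coxeter groups.}
Let $(W,S)$ be a Coxeter system of finite rank $n$, with length function $\ell$ and Bruhat order $\le$. Number the generators in any way, and identify $S$ with $[n]=\{1,\dots,n\}$. For $E\subseteq S$, write $W_E$ for the parabolic subgroup and $\hat E=S\setminus E$. Put
\[
\Asc(u)=\{s\in S:\ell(su)>\ell(u)\}.
\]
We call $x$ a \emph{suffix} of $u$ if $\ell(ux^{-1})+\ell(x)=\ell(u)$. This relation is transitive and implies $x\le u$.

We use the following facts from \cite[Chapter 2]{BB}. The complement of $\Asc(u)$ generates a finite subgroup. Each $u$ is uniquely a product $yv$ with $y\in W_E$ and $E\subseteq\Asc(v)$, and then $\ell(u)=\ell(y)+\ell(v)$. The \emph{sorting operator} $\sigma_E:u\mapsto v$ preserves Bruhat order. Consequently
\begin{equation}\label{eq:lift}
x\le u\iff x\le\sigma_Eu\qquad\text{whenever }E\subseteq\Asc(x).
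\end{equation}
We extend $\sigma_E$ linearly to $\ZZ W$.

\paragraph{Hecke algebras.}
Let $\Lambda$ be a commutative ring. Choose $q_s\in\Lambda$ for $s\in S$, equal on conjugate generators, and let $\fq$ be the ideal that they generate. The Hecke algebra has basis $\{T_w\}$, with
\[
T_sT_w=\begin{cases}T_{sw}&\text{if }s\in\Asc(w),\\(q_s-1)T_w+q_sT_{sw}&\text{otherwise.}\end{cases}
\]
It has an anti-automorphism $*$ given by $T_w^*=T_{w^{-1}}$. Let $q_w$ be the product of the parameters along a reduced word for $w$, and put $W_E(q)=\sum_{y\in W_E}q_y$ and $W(q)=W_S(q)$. Until Section~\ref{sec:sharp} we assume one of the following.
\begin{itemize}
\item[(F)] $W$ is finite and $W(q)$ is a unit of $\Lambda$. Then $H$ denotes the Hecke algebra.
\item[(C)] $W$ is infinite and $\Lambda$ is $\fq$-adically complete and separated. Then $H$ denotes the algebra of all formal sums $\sum_w a_wT_w$.
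\end{itemize}
To define the product in case (C), consider the finite sums with $a_w\in\fq^{\,m-\ell(w)}$ whenever $\ell(w)<m$. By the multiplication rule and its right-hand version, they form a two-sided ideal. Then $H$ is the completion with respect to these ideals, whose closures we denote by $\cJ_m$. Case (C) includes $q=0$ over any ring, and parameters divisible by $p$ over $\ZZ_p$.

The factorization $u=yv$ gives
\begin{equation}\label{eq:poincare}
W(q)=W_E(q)\sum_{v:\,E\subseteq\Asc(v)}q_v .
\end{equation}
So in both cases every $W_E(q)$ is a unit. The elements
\[
e_E=W_E(q)^{-1}\sum_{y\in W_E}T_y
\]
satisfy $T_se_E=e_ET_s=q_se_E$ for $s\in E$. Hence they are $*$-invariant idempotents, and $e_Ee_J=e_J$ for $E\subseteq J$. For finite $W$, \emph{Solomon's module} is the right module
\[
Q_J=e_JH\Big/\sum_{E\supsetneq J}e_EH .
\]

\paragraph{Signed diagrams.}
A \emph{signed diagram} is a string $D\in\{+,-\}^k$, where $0\le k=|D|\le n$. Its prefix of length $i$ is $D_i$, its set of plus positions is $D^+$, and $-D$ is obtained by reversing all signs. We order diagrams of equal length lexicographically, with $+$ larger than $-$. For $E\subseteq S$, let $E|_k$ be the diagram of length $k$ whose set of plus positions is $E\cap[k]$.

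A \emph{filter} is a family $\cF$ of subsets of $S$ closed under taking supersets. It determines the right ideal
\[
M_\cF=\sum_{E\in\cF}e_EH .
\]
A diagram $D$ of length $k$ determines two filters,
\[
\cF_{\ge D}=\{E:E|_k\ge D\},\qquad \cF_{>D}=\{E:E|_k>D\},
\]
which we abbreviate to $\ge D$ and $>D$ in subscripts. For $k<n$,
\begin{equation}\label{eq:filters}
\cF_{>D}=\cF_{>D+}\ \subseteq\ \cF_{\ge D+}=\cF_{>D-}\ \subseteq\ \cF_{\ge D-}=\cF_{\ge D}.
\end{equation}
An \emph{adapted system} is a family $\{Y_D\}_{|D|=n}$ of orthogonal idempotents with sum $1$ such that, for every $D$, the idempotent $\sum_{F\ge D}Y_F$ generates $M_{\ge D}$.

\paragraph{Characters.}
Suppose that $\Lambda$ is local with maximal ideal $\fm\supseteq\fq$. For each $J\subseteq S$ with $W_{\hat J}$ finite there is a character $\chi_J:H\to\Lambda/\fm$. It sends $T_w$ to $(-1)^{\ell(w)}$ if $w\in W_{\hat J}$, and to $0$ otherwise. We have $\chi_J(e_E)=1$ if $E\subseteq J$, and $\chi_J(e_E)=0$ otherwise. For finite $W$ over a field these are Norton's simple modules.

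\begin{lemma}\label{lem:char}
In this situation, an idempotent killed by all the $\chi_J$ is zero. If $W$ is finite and $\Lambda$ is a field, every element killed by all the $\chi_J$ is nilpotent.
\end{lemma}

\begin{proof}
Let $B=H$ in case (F) and $B=H/\cJ_m$ in case (C). Order the basis $\{T_w\}$ of $B/\fm B$ by length. Left multiplication by $H$ is then triangular, with diagonal entries $\chi_{\Asc(w)}$. So an element killed by all the characters acts nilpotently on $B/\fm B$, which proves the second statement. If the element is an idempotent $f$, then $fB\subseteq\fm B$, so $fB=\fm fB$. Nakayama's lemma gives $fB=0$. In case (C) this holds for every $m$, so in both cases $f=0$.
\end{proof}

\section{Diagram Demipotents}\label{sec:dem}

\begin{definition}\label{def:main}
Let $D$ be a signed diagram of length $k$. For $x,u\in W$, let $c_D(x,u)$ be the sum of $(-1)^r$ over all chains
\[
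x=x_0<x_1<\dots<x_r\le u\qquad(r\ge0)
\]
for which the smallest of the diagrams $\Asc(x_0)|_k,\dots,\Asc(x_r)|_k$ is $D$. Set
\begin{gather*}
X_D=\frac1{W(q)}\sum_{x,u\in W}c_D(x,u)\,q_x\,T_{ux^{-1}},\\
L_D=X_{D_1}\cdots X_{D_k},\qquad R_D=X_{D_k}\cdots X_{D_1},\qquad I_D=L_DR_D .
\end{gather*}
\end{definition}

We will see that $c_D(x,u)=0$ unless $x$ is a suffix of $u$. In case (C) the terms with a given $u$ therefore lie in $\cJ_{\ell(u)}$, and the sum converges.

For $W=S_3$ we have $W(q)=(1+q)(1+q+q^2)$ and $I_D=X_D$, with the following values.
\[
\begin{array}{|c|l|}
\hline
D& W(q)\,X_D\\ \hline
++&1+T_1+T_2+T_{12}+T_{21}+T_{121}\\
+-&(q+q^2)(1+T_1)-T_2-T_{12}-T_{21}-T_{121}\\
-+&(1+q)(q-T_1)+q^2T_2-qT_{12}-qT_{21}+T_{121}\\
--&q^3-q^2T_1-q^2T_2+qT_{12}+qT_{21}-T_{121}\\ \hline
\end{array}
\]

We first interpret the numbers $c_D(x,u)$. For a linear operator $h$ on $\ZZ W$, write $hu=\sum_xh(x,u)\,x$. Call $h$ a \emph{suffix operator} if $h(x,u)\neq0$ implies that $x$ is a suffix of $u$. These operators form a ring containing every $\sigma_E$. For a filter $\cF$, put
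\[
W^\cF=\{x:\Asc(x)\in\cF\},\qquad U_\cF=\ZZ W^\cF,\qquad K_\cF=\bigcap_{E\in\cF}\ker\sigma_E .
\]

\begin{lemma}\label{lem:proj}
We have $\ZZ W=U_\cF\oplus K_\cF$. The projection $p_\cF$ onto $U_\cF$ along $K_\cF$ has the following properties.
\begin{enumerate}
\item $p_\cF(x,u)$ is the sum of $(-1)^r$ over the chains $x=x_0<\dots<x_r\le u$ with all $x_i\in W^\cF$.
\item $\sigma_Ep_\cF=p_\cF\sigma_E=\sigma_E$ for $E\in\cF$.
\item $p_\cF=\sum_{E\in\cF}h_E$ for some suffix operators $h_E$ with $h_E=h_E\sigma_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_x$ be the linear form with $g_x(u)=1$ if $x\le u$ and $g_x(u)=0$ otherwise. Let $K'$ be the common kernel of the $g_x$ with $x\in W^\cF$. The matrix $(g_x(y))_{x,y\in W^\cF}$ is the zeta matrix of the poset $W^\cF$, and its inverse is the M\"obius function $\mu$ of that poset. Since each element has finitely many elements below it, $\ZZ W=U_\cF\oplus K'$. The projection of $u$ to $U_\cF$ has coefficient
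\[
\sum_{y\in W^\cF,\ y\le u}\mu(x,y)
\]
at $x\in W^\cF$. By Philip Hall's formula for $\mu$, this is the chain count in (1).

Next we show that $K'=K_\cF$. By \eqref{eq:lift}, $g_x\sigma_E=g_x$ when $E\subseteq\Asc(x)$. Taking $E=\Asc(x)$ gives $K_\cF\subseteq K'$. Conversely, let $v\in K'$ and $E\in\cF$. If $\sigma_Ev\ne0$, take $x$ maximal in its support. Then $E\subseteq\Asc(x)$, so $x\in W^\cF$ and $0\ne g_x(\sigma_Ev)=g_x(v)=0$, a contradiction. This proves (1). Part (2) follows, because $\sigma_E$ kills $K_\cF$ and has its image in $U_\cF$.

For (3), list $\cF$ as $E_1,\dots,E_t$ and put $Z=(1-\sigma_{E_t})\cdots(1-\sigma_{E_1})$. The operator $Z$ is the identity on $K_\cF$, and each of its factors preserves $U_\cF$. If $u\in W^\cF$, some $\sigma_{E_i}$ fixes $u$, so $Zu$ involves only proper suffixes of $u$. Thus $Z$ is locally nilpotent on $U_\cF$, and $G=\sum_{j\ge0}Z^j$ is defined there. (Compare the stabilization of such products in \cite[Section 3]{BBBS}.) Checking on the two summands gives $p_\cF=G(1-Z)$. Expanding $1-Z$ as a telescoping sum, we may take
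\[
h_{E_i}=G\,(1-\sigma_{E_t})\cdots(1-\sigma_{E_{i+1}})\,\sigma_{E_i}.\qedhere
\]
\end{proof}

We now pass from operators to the Hecke algebra. For a suffix operator $h$, define
\[
A(h)=\frac1{W(q)}\sum_{x,u\in W}h(x,u)\,q_x\,T_{ux^{-1}} .
\]
The map $A$ is additive and $A(1)=1$. It does not respect products, but it preserves the relations that we need.

\begin{lemma}[Averaging]\label{lem:avg}
Let $h$ be a suffix operator and $E\subseteq S$.
\begin{enumerate}
\item $A(h\sigma_E)\in e_EH$.
\item $A(\sigma_Eh)\,e_E=A(h)\,e_E$.
\item If $\fq=0$, then $A(h\sigma_E)=e_EA(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=yv$ with $y\in W_E$ and $E\subseteq\Asc(v)$. If $x$ is a suffix of $v$, then $\ell(yvx^{-1})=\ell(y)+\ell(vx^{-1})$. Summing over $y$ gives
\begin{equation}\label{eq:left}
A(h\sigma_E)=\frac{W_E(q)}{W(q)}\;e_E\sum_{v:\,E\subseteq\Asc(v)}\ \sum_xh(x,v)\,q_x\,T_{vx^{-1}},
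\end{equation}
which proves (1).

For (2), let $x$ be a suffix of $u$, and write $x=yx'$ with $y\in W_E$ and $x'=\sigma_Ex$. Then $ux'^{-1}=(ux^{-1})y$, with lengths adding. Hence
\[
q_{x'}T_{ux'^{-1}}\,e_E=q_{x'}T_{ux^{-1}}T_y\,e_E=q_xT_{ux^{-1}}\,e_E .
\]
Multiply by $h(x,u)/W(q)$ and sum over $x$ and $u$.

If $\fq=0$, then $W(q)=W_E(q)=1$ and $A(h)=\sum_uh(1,u)T_u$. Also $e_ET_u=0$ unless $E\subseteq\Asc(u)$. So (3) follows from \eqref{eq:left}.
\end{proof}

\begin{proposition}\label{prop:P}
The element $P_\cF=A(p_\cF)$ lies in $M_\cF$, and $P_\cF m=m$ for all $m\in M_\cF$. Thus $P_\cF$ is an idempotent that generates $M_\cF$. Moreover,
\[
X_D=P_{\ge D}-P_{>D}.
\]
\end{proposition}

\begin{proof}
Lemmas \ref{lem:proj}(3) and \ref{lem:avg}(1) give $P_\cF\in M_\cF$. For $E\in\cF$, Lemmas \ref{lem:avg}(2) and \ref{lem:proj}(2) give
\[
P_\cF e_E=A(\sigma_Ep_\cF)e_E=A(\sigma_E)e_E=A(1)e_E=e_E .
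\]
Finally, Lemma~\ref{lem:proj}(1) shows that $c_D$ is the matrix of the suffix operator $p_{\ge D}-p_{>D}$.
\end{proof}

Say that $Y\in H$ has \emph{type $D$} if
\[
Y\in M_{\ge D},\qquad YM_{>D}=0,\qquad (1-Y)M_{\ge D}\subseteq M_{>D}.
\]

\begin{corollary}[Triangularity]\label{cor:type}
The element $X_D$ has type $D$, and $X_D^3=X_D^2$.
\end{corollary}

\begin{proof}
Both $P_{\ge D}$ and $P_{>D}$ lie in $M_{\ge D}$ and fix $M_{>D}$. For $m\in M_{\ge D}$ we have $(1-X_D)m=P_{>D}m\in M_{>D}$. So $X_D$ has type $D$. In particular $(1-X_D)X_D$ lies in $M_{>D}$, and is killed by $X_D$.
\end{proof}

\section{Branching}\label{sec:bra}

\begin{lemma}\label{lem:branch}
If $|D|<n$, then $X_D=X_{D+}+X_{D-}$. If $|D|=k$, then $X_D$ equals the element that Definition~\ref{def:main} attaches to $D$ in the Hecke algebra of $W_{[k]}$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:filters} and Proposition~\ref{prop:P}.

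Put $J=[k]$, and let $\cF$ be $\cF_{\ge D}$ or $\cF_{>D}$. Whether $E\in\cF$ depends only on $E\cap J$. Let $\cF'$ be the filter on $J$ formed by the members of $\cF$ contained in $J$. For $y\in W_J$, $J\subseteq\Asc(v)$ and $E\subseteq J$, we have
\[
\Asc(yv)\cap J=\Asc(y)\cap J,\qquad \sigma_E(yv)=\sigma_E(y)\,v .
\]
Also $\sigma_E=\sigma_E\sigma_{E\cap J}$ for every $E\subseteq S$. Hence $U_\cF=\bigoplus_vU_{\cF'}v$ and $K_\cF=\bigoplus_vK_{\cF'}v$, so $p_\cF(yv)=p_{\cF'}(y)\,v$. Therefore
\[
P_\cF=\frac{\sum_vq_v}{W(q)}\sum_{x,y\in W_J}p_{\cF'}(x,y)\,q_x\,T_{yx^{-1}},
\]
and the factor in front is $W_J(q)^{-1}$ by \eqref{eq:poincare}.
\end{proof}

The next lemma takes the place of the Sibling Rivalry Lemma of \cite{Den}.

\begin{lemma}\label{lem:sib}
Each $I_D$ is an idempotent of type $D$. If $|D|<n$, then $I_{D+}$ and $I_{D-}$ are orthogonal, their sum is $I_D$, and $I_{D\pm}=I_DX_{D\pm}I_D$.
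\end{lemma}

\begin{proof}
Define $Y_\emptyset=1$ and $Y_{D\pm}=Y_DX_{D\pm}Y_D$. We prove by induction on $|D|$ that $Y_D$ is an idempotent of type $D$ and that
\begin{itemize}
\item[(i)] $Y_Dm=L_Dm$ for all $m\in M_{\ge D}$;
\item[(ii)] $aY_D=aR_D$ for all $a\in H$ with $aM_{>D}=0$.
\end{itemize}
This is clear for the empty diagram. Assume it for $D$, write $Y=Y_D$, and let $F$ be $D+$ or $D-$. By \eqref{eq:filters},
\[
M_{>D}\subseteq M_{>F}\subseteq M_{\ge F}\subseteq M_{\ge D}.
\]
Since $Y$ acts as the identity on $M_{\ge D}/M_{>D}$, it preserves $M_{>F}$ and $M_{\ge F}$ and acts as the identity on their quotient. As $X_F$ has type $F$, it follows that $Y_F=YX_FY$ has type $F$.

We have $X_DY-Y\in M_{>D}$, and $Y$ kills this ideal. So
\[
Y_{D+}+Y_{D-}=YX_DY=Y .
\]
Next, $Y_{D+}\in M_{\ge D+}=M_{>D-}$, so $Y_{D-}Y_{D+}=0$. Hence $Y_{D+}=YY_{D+}=Y_{D+}^2$ and $Y_{D+}Y_{D-}=Y_{D+}Y-Y_{D+}^2=0$. Thus $Y_{D+}$ and $Y_{D-}=Y-Y_{D+}$ are orthogonal idempotents.

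If $m\in M_{\ge F}$, then $Ym-m\in M_{>D}$ is killed by $X_F$, and $X_Fm\in M_{\ge D}$. So
\[
Y_Fm=YX_Fm=L_DX_Fm=L_Fm .
\]
If $aM_{>F}=0$, then $a$ kills $YX_F-X_F\in M_{>D}$, and $aX_F$ kills $M_{>D}$. So
\[
aY_F=aX_FY=aX_FR_D=aR_F .
\]
This completes the induction.

Finally, $Y_D\in M_{\ge D}$ and $L_DM_{>D}=0$. By (i) and (ii),
\[
Y_D=Y_DY_D=L_DY_D=L_DR_D=I_D.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a Coxeter system of rank $n$ with any numbering of $S$, and assume \textup{(F)} or \textup{(C)}. The elements $I_D=L_DR_D$ of Definition~\ref{def:main} have the following properties.
\begin{enumerate}
\item For each $k\le n$, the $I_D$ with $|D|=k$ are orthogonal idempotents with sum $1$. They are the elements that the same formula attaches to $W_{[k]}$, and $I_D=I_{D+}+I_{D-}$ if $k<n$.
\item The $I_D$ with $|D|=n$ form an adapted system. If $W$ is finite, then $I_DH\cong Q_{D^+}$, and this module is free over $\Lambda$ of rank $\#\{u:\Asc(u)=D^+\}$.
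\item Suppose that $\Lambda$ is local and that its maximal ideal contains all the $q_s$. Let $|D|=n$. Then $I_D$ is primitive if $S\setminus D^+$ generates a finite group, and $I_D=0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Lemmas \ref{lem:branch} and \ref{lem:sib}, since two different diagrams of the same length have prefixes of the form $D+$ and $D-$.

(2) The element $\sum_{F\ge D}I_F$ lies in $M_{\ge D}$. It fixes $M_{\ge D}$, because for $F<D$ the element $I_F$ kills $M_{>F}\supseteq M_{\ge D}$. So the system is adapted, and $I_DH\cong M_{\ge D}/M_{>D}$.

Let $W$ be finite, and put $b_u=e_{\Asc(u)}T_u$. This element is a unit times $T_u$, plus longer terms. The ideal $e_EH$ has the basis $\{e_ET_u:E\subseteq\Asc(u)\}$, and it contains $b_u$ when $E\subseteq\Asc(u)$. By triangularity these $b_u$ are also a basis of $e_EH$. Consequently
\begin{equation}\label{eq:basis}
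M_\cF\text{ has the basis }\{b_u:\Asc(u)\in\cF\}
\end{equation}
for every filter $\cF$. The natural map $Q_{D^+}\to M_{\ge D}/M_{>D}$ is therefore an isomorphism, as both sides have the basis $\{b_u:\Asc(u)=D^+\}$.

(3) If $S\setminus D^+$ generates an infinite group, no element has ascent set $D^+$. Then $c_D=0$ and $I_D=0$.

By Proposition~\ref{prop:P}, $\chi_J(P_\cF)$ is $1$ for $J\in\cF$ and $0$ otherwise. Hence, for a diagram $F$ of any length $k$,
\begin{equation}\label{eq:chi}
\chi_J(I_F)=\begin{cases}1&\text{if }J|_k=F,\\0&\text{otherwise.}\end{cases}
\end{equation}
So if $S\setminus D^+$ generates a finite group, exactly one of the characters is nonzero on $I_D$. If $I_D$ is a sum of two orthogonal idempotents, one of them is then killed by all the characters. It vanishes by Lemma~\ref{lem:char}.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $W$ be finite, and take one indeterminate parameter for each conjugacy class of generators. Over $\ZZ[q,W(q)^{-1}]$, the $2^n$ idempotents $I_D$ with $|D|=n$ are primitive, and no family of nonzero orthogonal idempotents is larger.
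\end{corollary}

\begin{proof}
This ring embeds in the local ring $\mathbb{Q}[[q]]$, so part (3) gives primitivity. By Lemma~\ref{lem:char}, nonzero orthogonal idempotents are nonzero on disjoint nonempty subsets of the $2^n$ characters.
\end{proof}

\begin{corollary}
Let $G$ be a finite group of Lie type in characteristic $p$, with Borel subgroup $B$ and Weyl group $W$. If $[G:B]$ is a unit of $\Lambda$, the $I_D$ with $|D|=n$ decompose the permutation module $\Lambda[G/B]$ into $2^n$ summands. These are indecomposable if $\Lambda$ is local with residue characteristic $p$.
\end{corollary}

\begin{proof}
By Iwahori's theorem \cite[Section 8.4]{GP}, the endomorphism algebra of $\Lambda[G/B]$ is $H$ with $q_s=[BsB:B]$. These parameters are positive powers of $p$, and $W(q)=[G:B]$.
\end{proof}

\section{The Idempotents at $q=0$}\label{sec:zero}

In this section all the parameters are zero. Put $\pi_s=1+T_s$. These idempotents satisfy the braid relations, and we write $\pi_u$ for their product along a reduced word for $u$. For finite $W$, let $\Psi$ be the automorphism $\pi_s\mapsto1-\pi_s$ of $H$. It commutes with $*$, and $\Psi(T_u)=(-1)^{\ell(u)}\pi_u$.

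\begin{theorem}\label{thm:zero}
For every Coxeter system and every diagram $D$,
\[
I_D=X_D=\sum_{u\in W}c_D(1,u)\,T_u .
\]
The $I_D$ with $|D|=n$ form the only adapted system whose members are all $*$-invariant. If $W$ is finite, then $\Psi(I_D)=I_{-D}$, and the coefficient of $\pi_u$ in $I_D$ is $(-1)^{\ell(u)}c_{-D}(1,u)$.
\end{theorem}

\begin{proof}
For $E\in\cF$, Lemmas \ref{lem:avg}(3) and \ref{lem:proj}(2) give
\[
e_EP_\cF=A(p_\cF\sigma_E)=A(\sigma_E)=e_E .
\]
Since $P_\cF^*\in\sum_{E\in\cF}He_E$, we get $P_\cF^*P_\cF=P_\cF^*$. The left side is $*$-invariant, so $P_\cF^*=P_\cF$. For filters $\cF\subseteq\mathcal G$ we know that $P_{\mathcal G}P_\cF=P_\cF$, and applying $*$ gives $P_\cF P_{\mathcal G}=P_\cF$. By \eqref{eq:filters}, it follows that $X_{D_i}X_{D_j}=X_{D_j}X_{D_i}=X_{D_j}$ for $i\le j$. Hence $I_D=X_D$, and this element is $*$-invariant.

If two $*$-invariant idempotents $P,P'$ generate the same right ideal, then
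\begin{equation}\label{eq:unique}
P'=(PP')^*=P'P=P .
\end{equation}
Applied to partial sums, this proves uniqueness.

Now let $W$ be finite. All coefficients are integers, so we may work over $\mathbb{Q}$. Let $|D|=k$, $E\in\cF_{\ge D}$ and $J\in\cF_{>-D}$. Then $E\cap J\neq\emptyset$, since otherwise $J|_k\le\hat E|_k\le-D$. Hence $\Psi(e_E)e_J=0$. As $P_{\ge D}$ is $*$-invariant, it lies in the sum of the left ideals $He_E$, and so $\Psi(P_{\ge D})P_{>-D}=0$. The product in the other order vanishes by applying $*$. Thus
\[
1-\Psi(P_{\ge D})-P_{>-D}
\]
is an idempotent. It is killed by all the characters, because $\chi_J\circ\Psi=\chi_{\hat J}$, so it is zero. Applying $\Psi$ and replacing $D$ by $-D$ gives $\Psi(P_{>D})=1-P_{\ge-D}$ as well. Subtracting, we get $\Psi(I_D)=I_{-D}$. The last assertion follows from $I_D=\Psi(I_{-D})$.
\end{proof}

For the rest of the section let $W=S_N$, with its usual numbering, and let $\Lambda=\mathbb{C}$. We recall the construction in \cite{Den}. Given $D$, let $\rho_j$ be $\pi_j$ or $1-\pi_j$ according as the $j$th sign is $+$ or $-$. For an interval $B$ on which the sign is constant, let $w_B$ be the product of the $\rho_j$ along a reduced word for the longest element of $W_B$. If $B_1,\dots,B_m$ are the maximal such intervals from left to right, put
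\[
C_D=(w_{B_1}\cdots w_{B_m})(w_{B_m}\cdots w_{B_1}).
\]
By \cite[Corollary 4.2, Lemma 4.3 and Theorem 4.7]{Den}, we have
\[
C_D=C_{D+}+C_{D-},\qquad C_{D+}C_{D-}=C_{D-}C_{D+}=0,
\]
and the powers of $C_D$ are eventually equal to an idempotent $\tilde I_D$. It follows that $\tilde I_D=\tilde I_{D+}+\tilde I_{D-}$ is an orthogonal sum. From the definition, $\tilde I_D$ is $*$-invariant, $\Psi(\tilde I_D)=\tilde I_{-D}$, and \eqref{eq:chi} holds with $\tilde I$ in place of $I$.

If $|D|=k$ and the last two signs agree, then $\rho_k$ commutes with $w_{B_1},\dots,w_{B_{m-1}}$ and is absorbed by $w_{B_m}$. In that case
\begin{equation}\label{eq:absorb}
\rho_k\tilde I_D=\tilde I_D\rho_k=\tilde I_D .
\end{equation}

\begin{theorem}\label{thm:denton}
For $W=S_N$ and $q=0$, the idempotent $I_D$ equals Denton's idempotent $\tilde I_D$.
\end{theorem}

\begin{proof}
This is clear for $|D|\le1$. Assume it for all diagrams of length $k-1\ge1$, and let $D$ be one of them. By applying $\Psi$, we may assume that $D=D'+$. Put
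\[
I=I_D,\qquad Y_\pm=\tilde I_{D\pm},\qquad \theta=I\pi_kI,\qquad E=D^+\cup\{k\}.
\]
By \eqref{eq:absorb}, $Y_+$ commutes with $\theta$, and hence so does $Y_-=I-Y_+$. The element $Y_-\theta$ is killed by all the characters, so it is nilpotent.

Since $e_E\in M_{\ge D}=M_{>D'-}$, we have $I_{D'-}e_E=0$. So $v=Ie_E$ equals $I_{D'}e_E$. By Theorem~\ref{thm:main}(1), $I_{D'}$ involves only the generators $1,\dots,k-2$, so it commutes with $\pi_k$. Thus $\pi_kv=v$ and $\theta v=v$. For large $j$ we obtain
\[
Y_-e_E=Y_-v=(Y_-\theta)^jv=0 .
\]
Also $Y_-=Y_-I$ kills $M_{>D}$. Hence $Y_-$ kills $M_{>D}+e_EH=M_{\ge D+}$, which contains $I_{D+}$. So $Y_-I_{D+}=0$, and applying $*$ gives $I_{D+}Y_-=0$. Then $I-I_{D+}-Y_-$ is an idempotent killed by all the characters, and it vanishes. This gives $Y_-=I_{D-}$ and $Y_+=I_{D+}$.
\end{proof}

The relation \eqref{eq:absorb} also proves \cite[Conjecture 6.1]{Den}, which asserts that the powers of the following shorter words stabilize.

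\begin{corollary}
Let $|D|=n=N-1$ and $\Omega_D=\rho_1\cdots\rho_{n-1}\rho_n\rho_{n-1}\cdots\rho_1$. Then $\Omega_D^j=I_D$ for all large $j$.
\end{corollary}

\begin{proof}
If $B_i=[a,b]$, then
\[
w_{B_i}=\rho_b\cdots\rho_a\,w_{[a+1,b]}=\rho_a\cdots\rho_b\,w_{[a,b-1]} .
\]
For $a<j\le b$, the element $\rho_j$ fixes $I_D=I_{D_j}I_D$ by \eqref{eq:absorb}, and it commutes with the earlier $w_B$. So $\rho_b\cdots\rho_a$ acts on $w_{B_{i-1}}\cdots w_{B_1}I_D$ as $w_{B_i}$ does. By induction on $i$,
\[
\rho_n\cdots\rho_1I_D=w_{B_m}\cdots w_{B_1}I_D=:v .
\]
For $a\le j<b$, the element $\rho_j$ commutes with the later $w_B$ and is absorbed by $w_{B_i}$, so it fixes $w_{B_{i+1}}\cdots w_{B_m}v$. Hence $\rho_a\cdots\rho_b$ acts on this element as $w_{B_i}$ does. Since $\rho_n^2=\rho_n$, descending induction on $i$ gives $\Omega_DI_D=C_DI_D=I_D$. Applying $*$ gives $I_D\Omega_D=I_D$. So $\Omega_D^j=I_D+(\Omega_D-I_D)^j$, and $\Omega_D-I_D$ is nilpotent by Lemma~\ref{lem:char}.
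\end{proof}

\section{Sharpness}\label{sec:sharp}

Hypothesis (F) is forced by a single one of the modules in Theorem~\ref{thm:main}, the module $Q_S$ of rank one. Together with the next proposition, the theorem shows that a decomposition of the identity realizing Solomon's modules exists if and only if $W(q)$ is a unit.

\begin{proposition}
Let $W$ be finite and let $\Lambda$ be any commutative ring. Suppose that the Hecke algebra $H$ contains an idempotent $Y$ such that $YH$ is free of rank one, with each $T_s$ acting on it by $q_s$. Then $W(q)$ is a unit.
\end{proposition}

\begin{proof}
Write $Y=\sum a_wT_w$. For $ws>w$, comparing coefficients of $T_{ws}$ in $YT_s=q_sY$ gives $a_w=a_{ws}$. So all the $a_w$ equal some $a$, and $Y=Y^2=aW(q)Y$. Since $YH=\Lambda Y$ is free of rank one, $aW(q)=1$.
\end{proof}

In view of Theorem~\ref{thm:zero}, one would like the idempotents to be $*$-invariant for all $q$. Over the optimal ring this is impossible, whatever construction is used.

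\begin{proposition}\label{prop:seven}
For $W=S_6$ with its usual numbering, $q=1$ and $\Lambda=\mathbb{F}_7$, no adapted system consists of $*$-invariant elements. Hence there is none over $\ZZ[q,W(q)^{-1}]$.
\end{proposition}

\begin{proof}
Since $7\nmid720$, the algebra is split semisimple and Young's seminormal form applies; see \cite{OV}. Each irreducible module has a basis $v_t$ indexed by standard tableaux, orthogonal for a nondegenerate invariant form. If $d$ is the content of $i+1$ in $t$ minus the content of $i$, then $s_iv_t=d^{-1}v_t+\beta v_{s_it}$, where $\beta\ne0$ when $s_it$ is standard. Let $f$ and $g$ be the seminormal idempotents of the tableaux $12/3$ and $12/3/4$. They are $*$-invariant, and $f=e_1-e_{12}$. Here $e_{12}$ means $e_{\{1,2\}}$, and so on.

Suppose that $\{Y_D\}$ is a $*$-invariant adapted system. For a shorter diagram $D$, let $Y_D$ be the sum over its extensions. In each irreducible $S_4$-module of shape other than $(2,1,1)$, the images of $e_{12}$ and $e_{13}$ span the image of $e_1$. In shape $(2,1,1)$ both are zero and $e_1$ acts as $g$. So $e_1-g$ generates $e_{12}H+e_{13}H$, and $e_{13}g=0$. By \eqref{eq:unique} we get $Y_{++}=e_{12}$ and $Y_{+-+}=f-g$.

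Let $V$ be the irreducible module of shape $(3,2,1)$, and let $a$ be the antisymmetrizing idempotent of the subgroup permuting $\{4,5,6\}$. The space $fV$ is the regular module for this subgroup, with $4,5,6$ occupying the cells of contents $2,0,-2$ in some order. So $afV$ is a line, spanned by a vector $x$. We have $\langle x,x\rangle\ne0$, because the form is nondegenerate on the image of a $*$-invariant idempotent. Put $v=(f-g)x$. Then
\[
\langle v,v\rangle=\bigl(1-\tr_V(ag)\bigr)\langle x,x\rangle .
\]

The space $gV$ is spanned by two tableaux. In them $4$ has content $-2$, and $(5,6)$ have contents $(2,0)$ and $(0,2)$ respectively. The idempotent $b=(1-s_5)/2$ commutes with $g$ and has diagonal entries $\frac34,\frac14$ on $gV$. The operator $gs_4g$ is diagonal there, with entries $\frac14,\frac12$. Since $a=\frac13b-\frac23bs_4b$,
\[
\tr_V(ag)=\tfrac13-\tfrac23\bigl(\tfrac34\cdot\tfrac14+\tfrac14\cdot\tfrac12\bigr)=\tfrac18 .
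\]
Thus $\langle v,v\rangle=\frac78\langle x,x\rangle=0$. On the other hand $v\neq0$, because $s_4x=-x$ and $s_4$ sends every nonzero vector of $gV$ outside $gV$.

Let $D$ be the diagram ${+}{-}{+}{-}{-}$. The ideal $M_{>D}$ is generated by $e_{12}$, $e_{134}$ and $e_{135}$. We have $e_{12}v=0$. From $e_{13}g=0$ and $s_4x=s_5x=-x$ we also get $e_{134}v=e_{135}v=0$. So the $*$-invariant generator $\sum_{F>D}Y_F$ of $M_{>D}$ kills $v$. As $v\in Y_{+-+}V$, it follows that $v\in Y_DV$.

By \eqref{eq:basis}, each $e_EH$ is filtered by the modules $Q_J$ with $J\supseteq E$. Inclusion--exclusion and Young's rule then express $\dim Y_DV$ through Kostka numbers of shape $(3,2,1)$:
\[
\dim Y_DV=K_{(2,2,1,1)}-K_{(2,3,1)}-K_{(2,2,2)}=4-1-2=1,
\]
the other five terms being zero. So the image of the $*$-invariant idempotent $Y_D$ is an isotropic line, a contradiction. The last statement follows by specialization.
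\end{proof}

\section{Further Directions}\label{sec:quest}

\subsection{Coefficients}
The rule in Theorem~\ref{thm:zero} is a signed count, and we have not used it to bound the coefficients. Each $c_D(x,u)$ is a difference of Euler characteristics of subposets of Bruhat order defined by ascent conditions. It would be useful to know the homotopy types of these posets, and how they depend on the numbering of $S$.

\subsection{Denominators}
The element $W(q)X_D$ is polynomial in the parameters. Our formula for $I_D$ also involves the Poincar\'e polynomials of the smaller groups $W_{[k]}$. We do not know the smallest possible common denominator of an adapted system.

\subsection{Infinite Groups}
For infinite $W$ our sums converge $\fq$-adically. One may ask for which real $q>0$ they converge in the Hecke--von Neumann algebra, where they could be compared with the decomposition in \cite{DDJO}.

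\end{document}
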